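\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\im}{\operatorname{im}}

\title{Simplest parametric normal forms and analytic classification for the generalized cusp case of Bogdanov--Takens singularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gazor and Sadri gave a parametric normal form for the generalized cusp case $r<2s$ of Bogdanov--Takens singularity, with a uniqueness statement for its truncation at degree $s+1$. We obtain the simplest parametric normal form to all orders, for every $r<2s$ and every unfolding. It is unique up to an explicit finite group of scalings. When $2(r+2)$ divides $2s-r$, the earlier form has to be corrected. We then prove that the normal form is a complete \emph{analytic} invariant: formally equivalent analytic families are analytically equivalent. This holds with no further hypothesis when $2(r+2)$ does not divide $2s-r$. For the other pairs $(r,s)$ it holds for every family without a formal inverse integrating factor, and so for every nondegenerate unfolding. Complex examples show that the restriction cannot be dropped for any of these pairs. In particular, one formal series in three variables classifies the generic Bogdanov--Takens bifurcation analytically.
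\end{abstract}

\noindent{\it 2020 Mathematics Subject Classification}: Primary: 34C20, 37G05; Secondary: 32S65, 37F75.

\section{Introduction}

A normal form of a parametric system should retain exactly the information that no change of variables can remove. A truncated normal form does so only up to a finite degree. A formal normal form does so only up to transformations that may diverge. This paper addresses both limitations for the generalized cusp case of Bogdanov--Takens singularity.

Let $K=\R$ or $\C$, and consider a formal or analytic family
\begin{equation}\label{sys}
\dot x=F(x,y,\mu),\qquad \dot y=-x+G(x,y,\mu),\qquad \mu\in K^p,
\end{equation}
where $F(x,y,0)$ and $G(x,y,0)$ have order at least two. We identify it with its vector field $v$. Families $v$ and $v'$ are \emph{equivalent} if $\Phi^*v'=uv$. Here $\Phi(x,y,\mu)$ is an invertible change of state variables with $\Phi(0,0,0)=0$, and $u(x,y,\mu)$ is a time rescaling with $u(0,0,0)\ne0$. The equivalence is \emph{formal} or \emph{analytic} according to the nature of $\Phi$ and $u$.

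At $\mu=0$ the system has a classical normal form
\begin{equation}\label{cls}
\dot x=\sum_{k\ge r}a_ky^{k+1}+\sum_{k\ge s}b_kxy^k,\qquad \dot y=-x+\sum_{k\ge s}b_ky^{k+1},\qquad a_rb_s\neq0 .
\end{equation}
The generalized cusp case is $r<2s$. Put
\[
n:=r+2,\qquad \delta:=2s-r .
\]
The coefficients $b_k$ with $k\equiv-1\pmod n$ can be removed. As in \cite{GS}, $s$ denotes the first index that survives this step, and it is finite. We say that $v$ has \emph{type} $(r,s)$. The type is \emph{resonant} if $\delta=2n\ell$ for an integer $\ell\geq1$. Odd values of $r$ are never resonant.

Systems without parameters are well understood. After the work of Baider and Sanders \cite{BS}, their formal orbital classification was completed by Loray \cite{L} and by Str\'o\.zyna and \.Zo\l\k{a}dek \cite{SZ}; see also \cite{SZ2}. Canalis-Durand and Sch\"afke \cite{CS} proved that Loray's normal form generically diverges when $r=s=1$. Nevertheless, formal equivalence implies analytic equivalence outside an exceptional class of holonomy groups \cite{CM,EISV,Me}. The proofs of this rigidity use the resolution of the singular point, which does not persist when a parameter splits the equilibrium.

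For families, Gazor and Sadri \cite[Theorem 3.3]{GS} gave a $(2s+1)$-th level normal form, with uniqueness for its $(s+1)$-degree truncation. The later studies \cite{GS2,YZH} also work with truncations. Analytic classifications are known for unfoldings of a single parabolic map; see \cite{R} and its references. We know of no earlier one for unfoldings of a cusp.

We prove that every family of type $(r,s)$ is formally equivalent to
\begin{equation}\label{nf}
\dot x=ay^{r+1}+\sum_{i=1}^r\nu_i(\mu)y^{i-1}+xg,\qquad \dot y=-x+yg,\qquad g=y^s+\sum_{k\in\mathcal I}\omega_k(\mu)y^k,
\end{equation}
where
\[
\mathcal I:=\{k\ge0: k\not\equiv-1 \!\!\pmod n\}\setminus\{s+jn: j\ge0,\ 2nj\ne\delta\}.
\]
The coefficients lie in $K[[\mu]]$, with $\nu_i(0)=0$ for all $i$ and $\omega_k(0)=0$ for $k<s$. We have $a=1$, except that $a=\pm1$ when $K=\R$ and $r$ is even. The main results are the following.
\begin{enumerate}
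\item For a nonresonant type, the whole series \eqref{nf} is unique up to an action of the $\delta$-th roots of unity in $K$. For a resonant type, the same holds after removing the multiples of at most one further term (Theorem \ref{formal}). In the resonant case $\omega_{s+\ell n}$ cannot in general be eliminated, contrary to \cite[Theorem 3.3]{GS} (Remark \ref{correction}).
\item Two analytic families of a nonresonant type are analytically equivalent if and only if their normal forms agree up to that action. For a resonant type this remains true unless the family has a formal inverse integrating factor. Formal changes of parameters can also be replaced by analytic ones (Theorem \ref{analytic}).
\item The exception never occurs if $\omega_0$ has a nonzero linear part (Lemma \ref{criterion}). Over $\C$, every resonant type contains systems that are formally but not analytically equivalent (Remark \ref{sharp}).
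\end{enumerate}

Section \ref{sec2} contains the linear algebra of the unperturbed singularity, and section \ref{sec3} the formal classification. Section \ref{sec4} passes from formal to analytic equivalence. Section \ref{sec5} treats the two most generic types and the resonant examples.

\section{Orbital normal forms}\label{sec2}

Fix an integer $N>n+2s$. Give $x,y,\mu_i,\partial_x,\partial_y$ the weights $n,2,N,-n,-2$. The \emph{leading term} of a series is its homogeneous part of lowest weight, and dots stand for terms of higher weight. A series has weight $>k$ if all its terms do. Congruences of indices are modulo $n$. Define
\begin{gather*}
H:=\tfrac12x^2+\tfrac an y^n,\qquad D:=ay^{n-1}\partial_x-x\partial_y,\qquad E:=nx\partial_x+2y\partial_y,\\
A_i:=y^{i-1}\partial_x,\qquad B_k:=y^k(x\partial_x+y\partial_y).
\end{gather*}
The fields $D,E,A_i,B_k$ have weights $r,\ 0,\ 2i-2-n,\ 2k$. We have $D(H)=0$ and $E(H)=2nH$, and $[E,S]=kS$ for $S$ homogeneous of weight $k$. We write $\im D$ for $D(K[x,y])$.

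\begin{lem}\label{coker}
The kernel of $D$ on $K[x,y]$ is $K[H]$. The monomials $y^k$ with $k\not\equiv-1$ form a basis of $K[x,y]/\im D$. Modulo $\im D$, the polynomials $H^jy^k$ and $H^jB_k(H)$ are nonzero constants times $y^{k+jn}$ and $y^{k+(j+1)n}$, respectively.
\end{lem}

\begin{proof}
We have $D(x^iy^j)=iax^{i-1}y^{j+n-1}-jx^{i+1}y^{j-1}$. Comparing degrees in $x$ shows that $D$ is injective on $yK[x,y]$, and that $M:=D(yK[x,y])$ is a complement of $K[y]$. The space $M$ is a $K[H]$-module, and
\begin{equation}\label{red}
x^2y^k-\tfrac{a}{k+1}y^{k+n}\in M .
\end{equation}
Since $B_k(H)=y^k(x^2+ay^n)$, the last assertion follows, even modulo $M$. Finally,
\[
K[x,y]=yK[x,y]\oplus K[H]\oplus xK[H],
\]
and $D(xH^j)=aH^jy^{n-1}$ is a nonzero multiple of $y^{(j+1)n-1}$ modulo $M$. This gives the first two assertions.
\end{proof}

Let $\mathscr L$ be the space of polynomial vector fields in $(x,y)$. Fix a graded complement $\mathcal C$ of $K[x,y]D\oplus K[H]E$ in $\mathscr L$. Let $\mathcal N$ be the span of $A_1,\dots,A_r$ and the $B_k$ with $k\not\equiv-1$.

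\begin{lem}\label{split}
The map $(C,\tau,W)\mapsto[D,C]+\tau D+W$ is a bijection from $\mathcal C\times K[x,y]\times\mathcal N$ onto $\mathscr L$. Let $\Pi_D:\mathscr L\to\mathcal N$ be the resulting projection. If $k\not\equiv-1$ and $2k+2nj>r$, then
\begin{equation}\label{key}
\Pi_D\big([B_k,H^jE]+rH^jB_k\big)=\kappa_{jk}\,(2nj-2k+r)\,B_{k+jn},\qquad \kappa_{jk}\ne0 .
\end{equation}
\end{lem}

\begin{proof}
The map $S\mapsto S(H)$ sends $\mathscr L$ onto the ideal $I=(x,y^{n-1})$, with kernel $K[x,y]D$. It turns $[D,\cdot\,]$ into $D$, and it sends $K[H]E$ onto the kernel $HK[H]$ of $D|_I$. So we must show that the $A_i(H)$ and $B_k(H)$ form a basis of $I/D(I)$.

The monomials $y,\dots,y^r$ form a basis of $K[x,y]/(I+K[H])$. Hence the $A_i(H)=-D(y^i)/i$ form a basis of $\im D/D(I)$. By Lemma \ref{coker}, the $B_k(H)$ with $k\not\equiv-1$ form a basis of $I/\im D$. This proves bijectivity.

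The field in \eqref{key} sends $H$ to $(2nj-2k+r)H^jB_k(H)$. Its weight exceeds those of $A_1,\dots,A_r$, so Lemma \ref{coker} gives \eqref{key}.
\end{proof}

The field \eqref{cls} has the form $D+\cdots$. Applying Lemma \ref{split} at finitely many weights, by polynomial transformations, brings the family to the \emph{prepared} form
\[
v=D+bB_s+\cdots,\qquad b\ne0,\quad s\not\equiv-1 .
\]
All terms containing $\mu$ are among the dots, because $N-n>2s$. Let $\mathcal G$ be the group of equivalences with $\Phi=(x+\cdots,\,y+\cdots)$ and $u=1+\cdots$. A \emph{scaling} is the pull-back by $(\lambda x,\beta y)$ followed by multiplication by $\beta/\lambda$. It multiplies the coefficient of $A_i$ by $\beta^i/\lambda^2$ and that of $B_k$ by $\beta^{k+1}/\lambda$. We use it to make $b=1$ and to normalize $a$ as in \eqref{nf}. The scalings that respect this normalization do not change $a$, and they are given by
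\begin{equation}\label{scal}
\lambda=\beta^{s+1},\qquad \beta^\delta=1 .
\end{equation}

\begin{lem}\label{group}
Every equivalence between prepared families is the composition of a scaling and an element of $\mathcal G$.
\end{lem}

\begin{proof}
Both families have the same $r$, since $r+1$ is the multiplicity of the equilibrium. Let $\Phi=(X,Y)$ with $Y=\beta y+\cdots$. Then $u\,v(Y)=v'(y)\circ\Phi$. Up to terms of weight $>n$, the left side is $-u(0)\beta x$ and the right side is $-X(1+\cdots)$. Thus $X=u(0)\beta x+\cdots$, and $\beta\ne0$ because $\Phi$ is invertible.
\end{proof}

\section{Parametric normal forms}\label{sec3}

For a prepared family $v$, let
\[
\mathcal T(v):=\{[v,S]+\tau v:\ S\text{ and }\tau\text{ are formal, of positive weight}\}.
\]
Let $\mathcal E(v)$ be the span of the leading terms of elements of $\mathcal T(v)$. The next lemma is the standard principle behind unique normal forms; compare \cite{B,GY}.

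\begin{lem}\label{baider}
The space $\mathcal E(v)$ depends only on the orbit $\mathcal Gv$. It contains the leading term of the difference of any two distinct members of that orbit. Let $\mathcal M$ be a graded complement of $\mathcal E(v)$ in the part of $\mathscr L[\mu]$ of weight $>r$. Then exactly one member of $\mathcal Gv$ has all its homogeneous parts, other than $D$, in $\mathcal M$.
\end{lem}

\begin{proof}
The elements of $\mathcal G$ act as $e^{\mathcal A}$, where $\mathcal Aw=[w,S]+\tau w$ and $S,\tau$ have positive weight. Such an operator preserves leading terms and maps $\mathcal T(v)$ onto $\mathcal T(e^{\mathcal A}v)$. Moreover, $e^{\mathcal A}v-v$ has the same leading term as $\mathcal Av$. This proves the first two assertions and uniqueness. It also allows us to add any homogeneous element of $\mathcal E(v)$ to $v$ without changing lower weights. The corresponding $S$ and $\tau$ can be chosen with weights tending to infinity with the weight of that element; see the end of the proof of Lemma \ref{tangent}. So the successive normalizations converge formally, which proves existence.
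\end{proof}

Let $\mathcal N^*$ be the span of $A_1,\dots,A_r$ and the $B_k$ with $k\in\mathcal I$.

\begin{lem}\label{tangent}
The space $\mathcal E(v)$ is the direct sum of
\begin{enumerate}
\item the part of $(\ker\Pi_D)[\mu]$ of weight $>r$;
\item the span of the $\mu^\alpha B_{s+jn}$ with $2nj\ne\delta$ and $(\alpha,j)\ne(0,0)$;
\item the space $K[\mu]W_*$, for some homogeneous $W_*\in\mathcal N^*[\mu]$.
\end{enumerate}
For a nonresonant type, $W_*=0$.
\end{lem}

\begin{proof}
Replace $D$ by $v$ in Lemma \ref{split} and argue by induction on the weight. Every formal field is then uniquely $[v,C]+\tau v+W$, where the homogeneous parts of $C$ and $W$ lie in $\mathcal C[\mu]$ and $\mathcal N[\mu]$. The projection $\Pi_v$ onto the last summand is $K[[\mu]]$-linear, and $\Pi_v-\Pi_D$ raises weights. The elements of $\ker\Pi_v$ of weight $>r$ belong to $\mathcal T(v)$, and their leading terms span the first space. In particular, $\Pi_v$ maps $\mathcal T(v)$ into itself.

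In the same way, every $S$ can be written as $fv+C+\sum_{j\geq0}\phi_j(\mu)H^jE$. Since $[v,fv]=v(f)v$, we obtain
\[
\Pi_v\mathcal T(v)=\Big\{\sum_{j\ge0}\phi_j(\mu)W_j:\ \phi_0(0)=0\Big\},\qquad W_j:=\Pi_v\big([v,H^jE]+rH^jv\big).
\]
Now $[D,H^jE]+rH^jD=0$, so \eqref{key} gives
\begin{equation}\label{Wj}
W_j=\kappa_{js}(2nj-\delta)B_{s+jn}+\cdots .
\end{equation}
This settles the nonresonant case. In the resonant case, subtract from $W_\ell$, weight by weight, a $K[[\mu]]$-combination of the other $W_j$ so that all terms of the remainder $W$ lie in $\mathcal N^*[\mu]$. The coefficient of $W_0$ vanishes at $\mu=0$, since $W_\ell$ has weight $>2s$. Let $W_*$ be the leading term of $W$, or zero if $W=0$. The leading terms of the multiples of $W$, of the multiples of the various $W_j$ with $j\ne\ell$, and of $\ker\Pi_v$ lie in independent spaces. They cannot cancel, and the description of $\mathcal E(v)$ follows.

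This construction realizes an element of $\mathcal E(v)$ of weight $k$ with $S,\tau$ of weight at least $k-k_0$. Here $k_0$ is the weight of $W_*$ if $W_*\ne0$, and $k_0=2s$ otherwise.
\end{proof}

Order the fields $\mu^\alpha A_i$ and $\mu^\alpha B_k$ first by $A_1<\dots<A_r<B_0<B_1<\cdots$, and then lexicographically with $\mu_1>\dots>\mu_p$. If $W_*\ne0$, the largest of them that occurs in $W_*$ is called the \emph{pivot} of $v$. If $W_*=0$, there is no pivot. For a resonant system of the form \eqref{nf}, put
\[
m:=\min\{k\in\mathcal I:\ k\not\equiv s,\ \omega_k(0)\ne0\}\le\infty .
\]

\begin{thm}\label{formal}
Every family of type $(r,s)$ is formally equivalent to a system \eqref{nf} that contains no multiple of its pivot by a monomial $\mu^\alpha$, $|\alpha|\geq0$. Two such systems, with pivots taken for the same $N$, are formally equivalent if and only if they have the same $r,s,a$ and are related by
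\begin{equation}\label{action}
\nu_i\mapsto\beta^{i-n}\nu_i,\qquad \omega_k\mapsto\beta^{k-s}\omega_k,\qquad \beta\in K,\quad\beta^{\delta}=1 .
\end{equation}
Moreover, the following hold for any system \eqref{nf}.
\begin{enumerate}
\item[(a)] For a nonresonant type there is no pivot.
\item[(b)] For a resonant type with $m=\infty$ and $p=0$ there is no pivot.
\item[(c)] For a resonant type with $m<\infty$, take $N>n+2m$. The pivot is $B_{m+\ell n}$, so the extra condition is $\omega_{m+\ell n}=0$.
\item[(d)] For a resonant type with $m=\infty$ and $\partial_{\mu_1}\omega_0(0)\ne0$, the pivot is $\mu_1B_{\ell n}$. The extra condition is that $\omega_{\ell n}$ does not depend on $\mu_1$.
\end{enumerate}
\end{thm}

\begin{proof}
By the division algorithm, the monomial fields of $\mathcal N^*[\mu]$ that are not multiples of the pivot span a complement of $K[\mu]W_*$. Those of weight $>r$, together with $B_s$, span a complement $\mathcal M$ as in Lemma \ref{baider}. The normalization leaves the weights $\le2s$ unchanged. This gives existence.

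By Lemma \ref{group}, two equivalent systems lie in one $\mathcal G$-orbit after a scaling. Since $B_s\notin\mathcal E(v)$, they then have the same $s$ and $b$. Hence the scaling satisfies \eqref{scal} and acts by \eqref{action}. It preserves the pivot and $\mathcal M$, so Lemma \ref{baider} gives uniqueness. Part (a) is contained in Lemma \ref{tangent}.

For a resonant type, consider $v^\circ:=D+B_s+\omega_{s+\ell n}(0)B_{s+\ell n}$. All its weights are congruent to $r$, and hence to $2s$, modulo $2n$. The same is true of its fields $W_j$ and $W$. But $W$ has weight $>2s+2n\ell$, and no basis element of $\mathcal N^*$ satisfies both conditions. Thus $W=0$, which proves (b).

The resulting relation $W_\ell=\sum_{j>\ell}\phi_jW_j$ provides series
\[
S=H^\ell E+\cdots,\qquad \tau=rH^\ell+\cdots,\qquad [v^\circ,S]+\tau v^\circ=0,
\]
whose weights are multiples of $2n$. Therefore $\mathcal T(v)$ contains
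\[
Z:=\Pi_v\big([v-v^\circ,S]+\tau(v-v^\circ)\big).
\]
In case (c), $v-v^\circ=\omega_m(0)B_m+\cdots$. By \eqref{key}, the leading term of $Z$ is $2(s-m)\kappa_{\ell m}\omega_m(0)B_{m+\ell n}$. It lies in $K[\mu]W_*$, and (c) follows.

In case (d), we compute $Z$ up to weight $N+\delta$. Terms of degree at least two in $\mu$ have weight at least $2N-n>N+\delta$. So we may keep only the linear part in $\mu$ and replace $\Pi_v$ by $\Pi_{v^\circ}$. The field $[A_i,H^\ell E]+rH^\ell A_i$ sends $H$ to a multiple of $D(H^\ell y^i)\in D(I)$, so $\Pi_D$ annihilates it. Since $\Pi_{v^\circ}$ preserves weights modulo $2n$, the contribution of $\nu_iA_i$ has weight at least $N-n+\delta+2n$. The contribution of $B_k$ has weight at least $N+\delta+2k$. Hence the leading term of $Z$ is $2s\kappa_{\ell0}B_{\ell n}$ times the linear part of $\omega_0$. By (b), $W_*$ vanishes at $\mu=0$. So $W_*$ is a constant multiple of this term, which proves (d).
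\end{proof}

Parts (b) and (c), applied at $\mu=0$, show that $m$ is an invariant. For $p=0$ the theorem recovers, in the style of \cite{GS}, the classification of \cite{L,SZ}.

For $v=P\partial_x+Q\partial_y$, put $\Omega:=P\,dy-Q\,dx$. An \emph{inverse integrating factor} is a nonzero solution of
\begin{equation}\label{iif}
v(V)=V\dv v .
\end{equation}
This equation says that $\Omega/V$ is closed.

\begin{defn}
A family is \emph{exceptional} if its type is resonant and \eqref{iif} has a solution $V\in\C[[x,y,\mu]]$ with $V(x,y,0)\ne0$. This property is preserved by formal equivalence.
\end{defn}

\begin{lem}\label{criterion}
If the system \eqref{nf} is exceptional, then $m=\infty$ and $\omega_0$ has no linear part.
\end{lem}

\begin{proof}
Let $v_0$ and $V_0$ be the values at $\mu=0$. The leading term of $V_0$ lies in $\ker D$, so we may take it to be $H^j$. If $j=0$, the terms of weight $2s$ in \eqref{iif} give $y^s\in\im D$, which is false. So $j\ge1$.

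Every monomial of weight at least $2n$ lies in $I$. Hence $2nV_0=\Omega(S)$ at $\mu=0$, for some $S=H^{j-1}E+\cdots$. The identity $\Omega([v,S])=v(\Omega(S))-\Omega(S)\dv v$ shows that $[v_0,S]$ is a multiple of $v_0$. Applying $\Pi_{v_0}$, we find that $W_{j-1}$ is a combination of the $W_i$ with $i\ge j$. By \eqref{Wj}, $j=\ell+1$ and $v_0$ has no pivot. Thus $m=\infty$.

Now all weights in $v_0$ are congruent to $r$ modulo $2n$. So the part of $V_0$ in each class of weights modulo $2n$ solves \eqref{iif}, and only the zero class can occur. Let $v_1$ and $V_1$ be the derivatives with respect to $\mu_i$ at $\mu=0$. Then
\[
v_0(V_1)-V_1\dv v_0=V_0\dv v_1-v_1(V_0).
\]
Keep the terms whose weights are multiples of $2n$. On the left they come from weights of $V_1$ congruent to $-r$, on which $D$ is injective. So their leading term, if there is one, lies in $\im D$. On the right the lowest possible weight is $2n(\ell+1)$. There the $A$-terms contribute only an element of $\im D$. By \eqref{red}, $B_0(H)-\frac{4n}{n+2}H\in\im D$, so the right side in this weight is
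\[
\partial_{\mu_i}\omega_0(0)\Big(2-\frac{4n(\ell+1)}{n+2}\Big)H^{\ell+1}\quad\text{modulo }\im D .
\]
Since $H^{\ell+1}\notin\im D$, we get $\partial_{\mu_i}\omega_0(0)=0$.
\end{proof}

\section{Analytic classification}\label{sec4}

In this section $v$ and $v'$ are analytic families of type $(r,s)$, with parameters $\mu$ and $\mu'$. We assume that $\hat\Phi$ is a formal equivalence between $v$ and the family $v'_{\hat\rho(\mu)}$ obtained by a formal substitution $\mu'=\hat\rho(\mu)$, with $\hat\rho(0)=0$. Real families are complexified when needed. By the \emph{coefficients} of a series we mean those of the monomials $\mu^\alpha$.

We first reduce the problem to a conjugacy of holonomy maps. Next we show that each coefficient of this conjugacy converges. Finally we reduce the dependence on $\mu$ to a finite system of analytic equations.

\subsection{Holonomy maps}

\begin{lem}\label{fibred}
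After analytic equivalences and a new choice of $\hat\Phi$, we have
\[
v=P\partial_x-x\partial_y,\qquad v'=P'\partial_x-x\partial_y,\qquad \hat\Phi=\big(x\hat e(x,y,\mu),\hat Y(y,\mu)\big).
\]
Here $P$ and $P'$ are of the form $ay^{n-1}+(s+2)xy^s+\cdots$, while $\hat e=1+\cdots$ and $\hat Y=y+\cdots$. An invertible map $(xe,Y(y,\mu))$ is an equivalence if and only if
\begin{equation}\label{pde}
e\,\big((e+xe_x)P-x^2e_y\big)=Y_y\,P'(xe,Y,\mu').
\end{equation}
\end{lem}

\begin{proof}
Prepare both families, and scale one of them so that the equivalence lies in $\mathcal G$. In each family take $-\dot y=x-y^{s+1}+\cdots$ as the new variable $x$. This gives the stated fields.

Suppose that $x\tau$ is the lowest weight part of $y\circ\hat\Phi$ that involves $x$. The time-one map of $\tau v$ preserves $v$ up to a unit. Composing $\hat\Phi$ with it adds $-x\tau+\cdots$ to $y\circ\hat\Phi$. By induction, $y\circ\hat\Phi$ becomes independent of $x$. The second component of $\Phi^*v'=uv$ then reads $x\circ\Phi=xuY_y$. With $e=uY_y$, the first component is \eqref{pde}.
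\end{proof}

Let $\Gamma$ be the smooth connected affine curve $H=a/n$, with base point $o=(0,1)$. The map
\[
(q,t)\mapsto(x,y)=(t^nq_1,t^2q_2)
\]
is a cyclic covering of degree $2n$ from $\Gamma\times\C^*$ onto $\{H\ne0\}$. Give $t$ weight one. A \emph{weighted series} is a sum of terms $\mu^\alpha t^k$, $k\in\mathbb Z$, with finitely many terms below each weight. Since $H=at^{2n}/n$ and $v(H)=(s+2)x^2y^s+\cdots$, the orbits of $v$ satisfy
\begin{equation}\label{leaf}
dt=-\frac{s+2}{2a}\,t^{\delta+1}q_1q_2^s\,dq_2+\cdots .
\end{equation}
The right side is a weighted series with regular one-forms on $\Gamma$ as factors. Integration along a loop $\gamma$ based at $o$ gives the holonomy map
\begin{equation}\label{hol}
h_\gamma(t,\mu)=t+c_\gamma t^{\delta+1}+\cdots,\qquad c_\gamma=-\frac{s+2}{2a}\int_\gamma q_1q_2^s\,dq_2 .
\end{equation}
Dividing the unknown in \eqref{leaf} by its initial value shows that $h_\gamma(t,t^N\bar\mu)$ is holomorphic near $(t,\bar\mu)=0$. So $h_\gamma$ is holomorphic near $(t,0)$ for every small $t\ne0$, and its coefficients are meromorphic at $t=0$.

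Let $\zeta=e^{2\pi i/n}$. Define the loop $\gamma_j$ by letting $q_2$ run along the segments from $1$ to $0$ to $\zeta^j$, and then back on the other sheet of $\Gamma$. Then $c_{\gamma_j}$ is a fixed nonzero multiple of $(\zeta^{j(s+1)}-1)\int_0^1y^s\sqrt{1-y^n}\,dy$. Writing $h:=h_{\gamma_1}$ and $c:=c_{\gamma_1}$, we have
\begin{equation}\label{periods}
c\ne0,\qquad c_{\gamma_2}/c=1+\zeta^{s+1}.
\end{equation}

Define $h'_\gamma$ and $h'$ from $v'$ in the same way. Put $\psi(t,\mu):=\hat Y(t^2,\mu)^{1/2}=t+\cdots$. With $\mu'=\hat\rho(\mu)$, we have
\begin{equation}\label{conj}
\psi\circ h_\gamma=h'_\gamma\circ\psi\qquad\text{for every }\gamma .
\end{equation}
Indeed, a convergent map of the shape in Lemma \ref{fibred} preserves the transversal $q=o$ and moves $q$ by $O(t)$, so it conjugates the holonomies. The terms of a holonomy up to a given weight depend on finitely many terms of the field. Applying this to longer and longer truncations of $\hat\Phi$ and $\hat\rho$ gives \eqref{conj}.

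\subsection{Convergence of the coefficients}

Let $h_0:=h(\cdot,0)$. Let $\Sigma_j$, $j\in\mathbb Z/2\delta$, be the sectors of opening $3\pi/(2\delta)$ bisected by the rays on which $ct^\delta$ is real. Functions and estimates on a sector are understood near $0$ in each closed subsector. A function is \emph{flat} if its asymptotic expansion is zero. We use two classical facts.
\begin{itemize}
\item[(F)] On each $\Sigma_j$, either the forward or the backward iterates of $h_0$ stay near $0$ and tend to $0$ uniformly. Each formal solution of $w\circ h_0=w+1$ in $\C((t))\oplus\C\log t$ is the asymptotic expansion of an injective holomorphic solution on $\Sigma_j$, called a Fatou coordinate \cite[\S21]{IY}.
\item[(RS)] Suppose that the $f_j$ are holomorphic and flat on the $\Sigma_j$, and that $f_{j+1}-f_j=O(e^{-C/|t|^\delta})$ on the overlaps for some $C>0$. Then all $f_j$ vanish. This is the Ramis--Sibuya theorem followed by Watson's lemma, since the openings exceed $\pi/\delta$ \cite{LR}.
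\end{itemize}

The operator $f\mapsto f\circ h-f$ sends $t^k$ to $kct^{k+\delta}+\cdots$ and $\log t$ to $ct^\delta+\cdots$. By induction on the weight, $\hat w\circ h=\hat w+1$ has a solution
\[
\hat w=-\frac1{\delta c\,t^\delta}+\cdots,
\]
which is a weighted series plus an element of $\C[[\mu]]\log t$. The next lemma adapts the sectorial proof of rigidity for groups of germs (see \cite{CM,EISV}) to series in $\mu$ with meromorphic coefficients.

\begin{lem}\label{stokes}
Suppose that some coefficient of $\psi$ diverges. Then $\hat w\circ h_\gamma-\hat w$ is independent of $t$, and $c_\gamma/c\in\mathbb Q$, for every $\gamma$.
\end{lem}

\begin{proof}
All series in this proof are formal in $\mu$. Compositions are defined by Taylor's formula, and estimates refer to each coefficient separately.

We first construct a solution $w_j$ of $w_j\circ h=w_j+1$ on $\Sigma_j$, asymptotic to $\hat w$. Its value at $\mu=0$ is given by (F). Each later coefficient must solve an equation $f\circ h_0-f=R$, where $R$ is determined by the earlier ones. A formal solution is known. Subtracting a function asymptotic to it, given by the Borel--Ritt theorem, we may suppose that $R$ is flat. Then
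\[
f=-\sum_{k\ge0}R\circ h_0^k\qquad\text{or}\qquad f=\sum_{k\ge1}R\circ h_0^{-k}
\]
is a flat solution, according as $\Sigma_j$ is attracting or repelling. Indeed, in the Fatou coordinate the $k$-th iterate has modulus at least a constant times $|w|+k$.

In the same way, construct $w'_j$ for $h'$, asymptotic to $\hat w\circ\psi^{-1}$. Then $\psi_j:=(w_j')^{-1}\circ w_j$ conjugates $h$ to $h'$ and is asymptotic to $\psi$. On the overlap of two consecutive sectors, $\sigma:=\psi_{j+1}^{-1}\circ\psi_j$ commutes with $h$ and is asymptotic to the identity. In the coordinate $w=w_j$ this overlap is a sector around an imaginary half-axis. Hence
\[
\sigma(w)=w+\varphi(w),\qquad \varphi(w)=\sum_{k\ge1}\varphi_k(\mu)e^{\pm2\pi ikw},
\]
with the sign that makes the exponentials small. So $\psi_{j+1}-\psi_j=O(e^{-C/|t|^\delta})$. By \eqref{conj}, the functions $\psi_j\circ h_\gamma-h'_\gamma\circ\psi_j$ are flat, and (RS) shows that they vanish. Thus $\sigma$ commutes with every $h_\gamma$.

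If $\varphi=0$ on every overlap, the coefficients of the $\psi_j$ glue to meromorphic germs, contrary to the hypothesis. So take an overlap with $\varphi\ne0$. Let $k$ be least with $\varphi_k\ne0$ in $\C[[\mu]]$, and put $\theta=\pm2\pi ik$. Write $h_\gamma(w)=w+\chi(w)$. The coefficients of $\chi$ grow at most polynomially, and its value at $\mu=0$ is bounded. Commutation reads
\[
\varphi(w+\chi(w))-\varphi(w)=\chi(w+\varphi(w))-\chi(w).
\]
Multiplying by $e^{-\theta w}$ shows that $\varphi_k\,(e^{\theta\chi}-1-\partial_w\chi)$ is flat. The expansion of $\chi$ is the weighted series $\hat\chi=\hat w\circ h_\gamma-\hat w=c_\gamma/c+\cdots$. Since $\C((t))[[\mu]]$ is a domain,
\[
e^{\theta\hat\chi}=1+\partial\hat\chi,\qquad \partial:=(\partial_t\hat w)^{-1}\partial_t .
\]
Applying $\partial$ gives $\theta e^{\theta\hat\chi}\,\partial\hat\chi=\partial(\partial\hat\chi)$. As $\partial$ raises weights, this forces $\partial\hat\chi=0$. Then $e^{\theta\hat\chi}=1$, so $c_\gamma/c\in\frac1k\mathbb Z$.
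\end{proof}

\begin{lem}\label{coeffs}
If $v$ is not exceptional, then every coefficient of $\hat Y$ converges.
\end{lem}

\begin{proof}
Suppose that one diverges, so that Lemma \ref{stokes} applies. By \eqref{periods}, $\zeta^{s+1}$ is rational. It is not $1$, so it is $-1$. This means that $n$ is even and $\delta=2n\ell$. We now construct an inverse integrating factor, first with poles along $H=0$.

For $q$ in the universal cover of $\Gamma$, follow the solution of \eqref{leaf} from $(q,t)$ back to $o$. Its final value $T(q,t,\mu)=t+\cdots$ is a first integral. A deck transformation replaces $T$ by some $h_\gamma\circ T$. By Lemma \ref{stokes}, the closed form $d(\hat w\circ T)$ is therefore single-valued. It annihilates $v$, so it equals $\Omega/V$, where
\[
V=\frac{\Omega(\partial_t)}{\partial_t(\hat w\circ T)}=\sum V_{\alpha k}(q)\,\mu^\alpha t^k .
\]
The $V_{\alpha k}$ are holomorphic on $\Gamma$. The leading term is a nonzero multiple of $t^{2n+\delta}$, that is, of $H^{\ell+1}$. By \eqref{iif} and induction on the weight, each $dV_{\alpha k}$ is a regular algebraic form on $\Gamma$. Its single-valued primitive $V_{\alpha k}$ has at most poles at infinity, so it is regular algebraic too. Average $V$ over the group of the $2n$-fold covering and multiply by a constant. We get a solution $V=H^{\ell+1}+\cdots$ of \eqref{iif} whose homogeneous parts lie in $\C[x,y,1/H,\mu]$.

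It remains to exclude poles. Near either branch of $H=0$, use the coordinates $y$ and $z=H$, so that
\[
x=\pm\sqrt{-2a/n}\;y^{n/2}\big(1-nz/(ay^n)\big)^{1/2}.
\]
Let $\mathcal R$ be the ring of series, with weights bounded below, whose homogeneous parts are finite sums of terms $\mu^\alpha y^if(z/y^n)$ with $i\in\mathbb Z$ and $f$ a formal power series. Define $\mathcal R'$ in the same way with Laurent series $f$. Then $V\in\mathcal R'$, and
\[
\Omega=dz+\big((s+2)xy^s+\cdots\big)\,dy
\]
is defined over $\mathcal R$. Every monomial $\mu^\alpha y^iz^j$ with $i\ne-1$ is a $y$-derivative. Adding its primitive to $z$ and dividing $\Omega$ by a unit removes it from the factor of $dy$, up to higher weights. By induction there are $Z=z+\cdots$ and $U=1+\cdots$ in $\mathcal R$ with
\[
\Omega=U\Big(dZ+\phi(Z,\mu)\frac{dy}y\Big),\qquad \phi\in\C[[Z,\mu]] .
\]
The leading term of $\phi$ is the factor of $y^{-1}$ in $(s+2)xy^s$. Since $s+n/2+1=n(\ell+1)$ and $\binom{1/2}{\ell+1}\ne0$, it is a nonzero multiple of $Z^{\ell+1}$. So $U\phi$ is an inverse integrating factor that is invertible in $\mathcal R'$.

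The ratio $V/(U\phi)=\sum_iy^iR_i(Z,\mu)$ is a first integral, which means that $iR_i=\phi\,\partial_ZR_i$. Since $\phi\,\partial_Z$ raises weights, $R_i=0$ for $i\ne0$. Also $R_0$ depends only on $\mu$. Thus $V\in\mathcal R$. The homogeneous parts of $V$ have no pole along either branch, so they are polynomials. Hence $v$ is exceptional, a contradiction.
\end{proof}

\subsection{Convergence in the parameters}

The next two lemmas also hold for exceptional families. Assume that every coefficient of $\hat Y$ converges, and let $Y_0=\hat Y(\cdot,0)$. Replace $v'$ by its pull-back under $(x\,\partial_yY_0,Y_0)$. This preserves $\dot y=-x$, the leading term of $P'$, and the relations \eqref{pde} and \eqref{conj}. We now have $\hat Y(y,0)=y$ and $h'(\cdot,0)=h_0$.

\begin{lem}\label{finite}
There are an integer $M$, a germ $\mathcal Y(y,\xi,\mu,\mu')$ analytic over $K$ with $\xi\in K^M$, and $\hat\xi\in K[[\mu]]^M$, such that
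\[
\mathcal Y(y,0,0,0)=y,\qquad \hat\xi(0)=0,\qquad \hat Y(y,\mu)=\mathcal Y\big(y,\hat\xi(\mu),\mu,\hat\rho(\mu)\big).
\]
\end{lem}

\begin{proof}
By (F), there is $\epsilon>0$ with the following property. For each $t_*$ with $0<|t_*|\le\epsilon$, some iterate $h_0^k$, $k\in\mathbb Z$, maps the segment $(0,t_*]$ into $|t|<|t_*|/2$. The intermediate iterates stay in a punctured disc on which $h$, $h'$ and their inverses are defined. By \eqref{conj},
\begin{equation}\label{iter}
\psi=(h')^{-k}\circ\psi\circ h^k .
\end{equation}

We claim that all coefficients of $\psi$ have radius of convergence greater than $\epsilon$. Let $\varrho$ be the least radius among the coefficients up to some degree in $\mu$, and suppose that $\varrho\le\epsilon$. For each $t_*$ with $|t_*|=\varrho$, the right side of \eqref{iter} continues these coefficients along the segment to a neighborhood of $t_*$. So they have no singular point on that circle, a contradiction. The same continuation shows that \eqref{iter} holds near each $t_*$ with $|t_*|=\epsilon$.

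Divide the circle $|t|=\epsilon$ into finitely many arcs $\Lambda_j$, with integers $k_j$ as above such that $|h_0^{k_j}|<\epsilon/2$ on the closure of $\Lambda_j$. Let $\mathcal B$ be the Banach space of bounded holomorphic functions on $|y|<\epsilon^2/2$. For $Y\in\mathcal B$ close to the function $y$, let $\psi_Y(t)$ be the square root of $Y(t^2)$ that is close to $t$. For small $\mu,\mu'$, define
\[
\mathcal F(Y,\mu,\mu')(y):=\frac1{2\pi i}\sum_j\int_{\Lambda_j}\Big((h')^{-k_j}\circ\psi_Y\circ h^{k_j}(t)\Big)^2\frac{t\,dt}{t^2-y},
\]
where $h$ is evaluated at $\mu$ and $h'$ at $\mu'$. The integrand uses $Y$ only on a compact subset of $0<|y|<\epsilon^2/4$. So $\mathcal F$ is a holomorphic map into the bounded holomorphic functions on the larger disc $|y|<3\epsilon^2/4$. By \eqref{iter} and Cauchy's formula,
\[
\hat Y=\mathcal F(\hat Y,\mu,\hat\rho(\mu))\quad\text{in }\mathcal B[[\mu]].
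\]

We finish with a Lyapunov--Schmidt reduction. Let $Q_M$ take the Taylor polynomial of degree less than $M$. As a map from the functions on the larger disc to $\mathcal B$, the operator $1-Q_M$ has norm at most $3(2/3)^M$. Choose $M\ge2$ so that $(1-Q_M)\partial_Y\mathcal F$ has norm less than one at $(y,0,0)$. Regard $\xi\in\C^M$ as a polynomial of degree less than $M$. By the implicit function theorem,
\[
Y=y+\xi+(1-Q_M)\mathcal F(Y,\mu,\mu')
\]
has a holomorphic solution $\mathcal Y$ that equals $y$ at the origin. The series $\hat Y$ solves the same equation with $\xi=\hat\xi:=Q_M\hat Y-y$ and $\mu'=\hat\rho$. Uniqueness of the formal solution gives the required identity. If $K=\R$, then $\hat Y,\hat\xi,\hat\rho$ are real, and we replace each Taylor coefficient of $\mathcal Y$ by its real part.
\end{proof}

We now use Artin's approximation theorem \cite{A}. It states that a formal solution, without constant term, of a finite system of analytic equations over $K$ agrees to any prescribed order with a convergent solution.

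\begin{lem}\label{artin}
There is a convergent $\rho$, agreeing with $\hat\rho$ to any prescribed order, such that $v$ and $v'_{\rho(\mu)}$ are analytically equivalent. If $\hat\rho$ converges, we can take $\rho=\hat\rho$.
\end{lem}

\begin{proof}
Choose a small closed disc $\Delta$ around $y=0$ on which $P(0,y,0)$ and $P'(0,y,0)$ vanish only at the center. Near $\{x=0\}\times\partial\Delta$, and for small $\mu$, the field $v$ is transverse to $x=0$. It has there a holomorphic first integral
\[
J=y+\frac{x^2}{2P(0,y,\mu)}+O(x^3).
\]
Define $J'$ from $v'$ in the same way. With the parameters $(\xi,\mu,\mu')$ suppressed, consider the equation
\[
J'\big(xe,\mathcal Y(y)\big)=\mathcal Y\big(J(x,y)\big).
\]
Subtract $\mathcal Y(y)$ and divide by $x^2$. At $x=0$ and zero parameters, the result is $e^2=P'(0,y,0)/P(0,y,0)$. This has a root $e_{00}$ that is holomorphic and nonvanishing on $\Delta$, with $e_{00}(0)=1$. The implicit function theorem extends it to a solution $e(x,y,\xi,\mu,\mu')$, holomorphic for $y$ near $\partial\Delta$ and small values of the other variables. The map $(xe,\mathcal Y)$ sends orbits to orbits, so \eqref{pde} holds.

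Substitute $\xi=\hat\xi(\mu)$ and $\mu'=\hat\rho(\mu)$, and expand $e=\sum e_{j\alpha}(y)x^j\mu^\alpha$. For $(j,\alpha)\ne(0,0)$, equation \eqref{pde} expresses
\[
(j+2)\,P(0,y,0)\,e_{00}\,e_{j\alpha}
\]
as a polynomial in functions holomorphic on $\Delta$, in the $e_{j'\alpha'}$ with $j'+|\alpha'|<j+|\alpha|$, and in their derivatives. The series $\hat e$ satisfies the same recursion with the same first term. By induction, $e_{j\alpha}$ extends to $\Delta$ with at most a pole at $0$, and its Laurent series is the corresponding term of $\hat e$. So it has no pole.

Let $C_{jk}(\xi,\mu,\mu')$ be the factor of $x^jy^{-k}$, $k\ge1$, in the Laurent expansion of $e$. These functions are analytic over $K$ on a common polydisc. We have shown that $(\hat\xi,\hat\rho)$ solves all the equations $C_{jk}=0$. Finitely many of their germs generate the ideal of all of them. If $\hat\rho$ converges, add the equation $\mu'=\hat\rho(\mu)$. Artin's theorem gives a convergent solution $(\xi(\mu),\rho(\mu))$.

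After this substitution $e$ has no negative powers of $y$, so it is holomorphic near the origin, where it equals $1$. The map $(xe,\mathcal Y)$ is then analytic and invertible, and it satisfies \eqref{pde}.
\end{proof}

\begin{thm}\label{analytic}
Let $v$ and $v'$ be real or complex analytic families of type $(r,s)$, and suppose that $v$ is not exceptional. This holds if the type is nonresonant, if $m<\infty$, or if $\omega_0$ has a nonzero linear part.
\begin{enumerate}
\item[(a)] The families are analytically equivalent if and only if they are formally equivalent, that is, if and only if their normal forms in Theorem \ref{formal} agree up to \eqref{action}.
\item[(b)] Suppose that $v$ is formally equivalent to $v'_{\hat\rho(\mu)}$ for a formal $\hat\rho$ with $\hat\rho(0)=0$. Then $v$ is analytically equivalent to $v'_{\rho(\mu)}$ for a convergent $\rho$ that agrees with $\hat\rho$ to any prescribed order.
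\end{enumerate}
\end{thm}

\begin{proof}
The sufficient conditions come from Lemma \ref{criterion}. Lemmas \ref{fibred}, \ref{coeffs} and \ref{artin} prove (b). The case $\hat\rho(\mu)=\mu$, together with Theorem \ref{formal}, proves (a).
\end{proof}

\section{The cases $r=s=1$, $r=s=2$ and the resonant types}\label{sec5}

When $r=s=1$, we have $\delta=1$, and $\mathcal I$ consists of the multiples of $3$. Call a two-parameter family \emph{generic} if $\mu\mapsto(\nu_1,\omega_0)$ has an invertible linear part. Allowing invertible changes of parameters, every generic family is formally equivalent to exactly one system
\[
\dot x=\mu_1+y^2+xg,\qquad \dot y=-x+yg,\qquad g=\mu_2+y+y^3f(y^3,\mu_1,\mu_2).
\]
By Theorem \ref{analytic}(b), two generic analytic Bogdanov--Takens bifurcations are related by analytic changes of state, time and parameters if and only if they have the same series $f$.

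When $r=s=2$, the normal form is
\[
\dot x=\nu_1+\nu_2y+ay^3+xg,\qquad \dot y=-x+yg,\qquad g=y^2+f_0(y^4,\mu)+yf_1(y^4,\mu).
\]
It is a complete formal and analytic invariant, up to a simultaneous change of sign of $\nu_1$ and $f_1$.

\begin{rem}\label{correction}
For nonresonant types, \eqref{nf} has the same terms as the $(2s+1)$-th level form in \cite[Theorem 3.3]{GS}, which is therefore already the simplest one. That form omits $B_{s+\ell n}$ in the resonant case as well; the obstruction for $\ell=1$ is noted in \cite[Lemma 2.7]{GS}. By Theorem \ref{formal}(b), $D+B_s+B_{s+\ell n}$ is not equivalent to any system of that form, whatever the value of $\ell$. An example with $\ell=2$ is
\[
\dot x=y^3+x(y^9+y^{17}),\qquad \dot y=-x+y(y^9+y^{17}).
\]
\end{rem}

\begin{rem}\label{sharp}
Over $\C$, the hypothesis of Theorem \ref{analytic} cannot be dropped for any resonant type. This is a known phenomenon for $p=0$; compare \cite{CM,Me}. Let
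\[
\eta_0=d(z_1z_2)+(z_1z_2)^\ell(z_1\,dz_2-z_2\,dz_1),
\]
which has the inverse integrating factor $(z_1z_2)^{\ell+1}$. By \cite{MR}, some holomorphic form $\eta$ is formally equivalent to $\eta_0$ and has separatrix holonomies that do not embed in a holomorphic flow. We may assume that $\eta$ leaves the axes invariant and agrees with $\eta_0$ to high order.

Pull both forms back by $z_{1,2}=x\pm iy^{n/2}$. Up to a constant factor, each resulting field is $D+\kappa H^\ell y^{n/2-1}E+\cdots$, with $a=n/2$ and $\kappa\ne0$. By Lemmas \ref{coker} and \ref{split} it has type $(r,s)$. Both fields are exceptional, so $m=\infty$ and the only free coefficient of their normal forms is $\omega_{s+\ell n}$. They agree to high order, so they are formally equivalent. Their separatrix holonomies are the $(n/2)$-th iterates of those of $\eta_0$ and $\eta$. These embed in flows for the first field but not for the second, so the fields are not analytically equivalent.

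In contrast, Theorem \ref{analytic} applies to every unfolding of these two fields in which $\omega_0$ has a nonzero linear part.
\end{rem}

\section{Conclusion}

Every unfolding of a generalized cusp of type $(r,s)$ has a simplest parametric normal form, unique to all orders up to finitely many scalings. We do not assert that this series converges. It nevertheless determines the analytic class of every family that is not exceptional. This covers all families of nonresonant type and all nondegenerate unfoldings of resonant type. Over $\C$, formal and analytic equivalence agree for all families of type $(r,s)$ exactly when $2(r+2)$ does not divide $2s-r$. The analytic moduli of the exceptional families are not determined here.

\end{document}
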